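\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The price of an unknown noise variance\\ in high dimensional matrix estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $m\times M$ matrix of rank at most $r$ is observed in Gaussian noise of unknown variance $\sigma^2$. For all dimensions and all $r<\min(m,M)$ we find, up to numerical constants, the minimax rate for estimating $\sigma^2$ and the factor by which ignorance of $\sigma$ inflates the error in estimating the matrix. For square matrices and $r\le m/2$, the rate for $\sigma^2$ is $r/(m\log^2(er))$. In the square case $\sigma$ can be estimated consistently if and only if $m-r\gg m/\log m$, and the matrix can be estimated at the rate available for known $\sigma$ if and only if $m-r\gtrsim m/\log m$. The results cover multivariate linear regression with an arbitrary design.
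\end{abstract}

\section{Introduction}

Estimators of a low-rank matrix have to be tuned to the level $\sigma$ of the noise, which is rarely known. This paper determines what that ignorance costs in the multivariate linear regression model
\begin{equation}\label{regression}
U=VA_0+\sigma G .
\end{equation}
Here $V$ is a known $n\times m_1$ design, $A_0$ is an unknown $m_1\times m_2$ matrix, and $G$ has independent $N(0,1)$ entries. The difficult case is $\rank(V)=n$, which is typical when there are more covariates than observations. Least squares then leaves no residual, and only the rank constraint separates signal from noise.

Bunea, She and Wegkamp \cite{BSW} estimate $\sigma$ from the residual, which excludes this case. Giraud \cite{Giraud} treats it by rank penalization; see also \cite{BW}. Ga\"iffas and Klopp \cite{GK} treat it by a matrix version of the square-root lasso \cite{BCW}. The estimators of \cite{Giraud,GK} attain the rate for known $\sigma$ under a restriction on the rank. For an $m\times m$ problem, the restriction in \cite{GK} forces the rank below $m/8$. Discussing its analogue for matrix completion, Ga\"iffas and Klopp suggest that such conditions may be the price of not knowing $\sigma$. They also point to the difficulty of estimating $\sigma$ itself.

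This leaves two questions. How accurately can $\sigma$ be estimated? For which ranks is there really a price, and how large is it? We answer both, for every shape of the matrix and every rank short of full rank, with no assumption on the singular values or vectors of the signal. For an $m\times m$ problem with rank at most $r=m-k$, the answers are as follows, up to numerical constants.
\begin{center}
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{ccc}
range & relative accuracy for $\sigma^2$ & inflation of the prediction error\\\hline
$1\le r\le m/2$ & $\dfrac{r}{m\log^2(er)}$ & $1$\\
$m/\log m\le k\le m/2$ & $\Big(\dfrac{m}{k\log m}\Big)^2$ & $1$\\
$1\le k\le m/\log m$ & $\dfrac{m}{k\log(ek)}$ & $\dfrac{m}{k\log(ek)}$
\end{tabular}
\end{center}

For the upper bounds we remove a trial amount of noise from the observed spectrum and count, in a smoothed way, the zero singular values that appear. For the lower bounds we show that two weak, rotationally invariant signals are close in total variation, after noise is added, as soon as logarithmically many of their spectral moments agree. This holds even when the rank is proportional to the dimension.

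\subsection{Layout of the paper}
Section \ref{variance} concerns the estimation of $\sigma^2$. Theorem \ref{upper} gives the upper bound and Theorem \ref{lower} the matching lower bound. Section \ref{reg} returns to model \eqref{regression}, and Theorem \ref{price} gives the price of not knowing $\sigma$. The longer proofs are in the Appendix.

\subsection{Notation}
We write $\|A\|_1$, $\|A\|_2$ and $\|A\|_\infty$ for the nuclear, Frobenius and operator norms.
\begin{itemize}
\item For an $m\times M$ matrix $X$, $\lambda_1(X)\le\dots\le\lambda_m(X)$ are the eigenvalues of $XX^T$, in \emph{increasing} order.
\item $G$ and $G'$ are independent matrices with independent $N(0,1)$ entries.
\item The dilation of $X$ is the symmetric matrix $\left(\begin{smallmatrix}0&X\\X^T&0\end{smallmatrix}\right)$.
\item $T_d$ is the Chebyshev polynomial of degree $d$. For a polynomial $P$, $\|P\|=\max_{[0,1]}|P|$.
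\item $c$ and $C$ are positive numerical constants that may change from line to line. Constants with a subscript are fixed. The symbols $\lesssim$ and $\asymp$ hide numerical constants.
\end{itemize}
We use freely the Gaussian Poincar\'e inequality and the standard tail bounds for the extreme singular values of $G$ \cite{DS01}.

\section{Estimation of the Variance}\label{variance}

In this section we observe
\begin{equation}\label{model}
Y=A_0+\sigma G\in\R^{m\times M},\qquad \rank(A_0)\le r,\qquad 1\le r<m\le M,
\end{equation}
where $A_0$ and $\sigma>0$ are unknown. Put
\[
k=m-r,\quad k'=M-r,\quad j=M-m,\quad p=\log\frac{e\,mk'}{Mk},\quad \Lambda=\log\big(e(r\wedge k')\big).
\]
Our results are expressed through
\begin{equation}\label{rate}
\Xi=\frac{M}{k'}\cdot\frac{p}{\Lambda},\qquad\qquad \psi=\frac{r}{\sqrt{mM}}\,\big(\Xi\wedge\Xi^2\big).
\end{equation}
Since $m+k'>M$ and $m/k\le r+1$, we have
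\begin{equation}\label{elem}
m\vee k'\ge M/2,\qquad m\wedge k'\le ke^{p},\qquad 1\le p\le2\Lambda .
\end{equation}

We start from a preliminary estimator based on the $k$ smallest eigenvalues. The next two lemmas are proven in Appendix \ref{app:small}.

\begin{lemma}\label{small}
Let $X=A+\sqrt v\,G$, where $A\in\R^{m\times M}$ is arbitrary.
\begin{itemize}
\item[(i)] With probability at least $1-10^{-3}e^{-k}$, we have $\lambda_i(X)\ge c\,v(i+j)^2/M$ for all $i>k/8$.
\item[(ii)] If $\rank(A)\le r$, then $\sum_{i\le k}\lambda_i(X)$ is at most $v$ times a $\chi^2$ variable with $kk'$ degrees of freedom.
\end{itemize}
\end{lemma}

\begin{lemma}\label{pilot}
Let $\psi_0=\frac r{\sqrt{mM}}\frac M{k'}$. There is a multiple $\tilde v$ of $\sum_{i\le k}\lambda_i(Y)$, by a factor depending only on $(m,M,r)$, such that $\sigma^2\le\tilde v\le(1+C_1\psi_0)\sigma^2$ with probability at least $0.98$.
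\end{lemma}

To improve on $\tilde v$ we need a smoothed indicator of the origin. For integers $d\ge2$ and $q\ge1$ let
\[
\varphi(t)=\left(u\,\frac{1-T_d(2u-1)}{2d^2(1-u)}\right)^{q},\qquad u=\Big(\frac{1-t}{1+t^2}\Big)^2 .
\]
This rational function vanishes at infinity and has poles only at $\pm\ii$. For $t\ge0$ we have $1-u\asymp t\wedge1$ and $u\le1\wedge t^{-1}$. With $u=\cos^2\theta$, the fraction is the Fej\'er kernel $(\sin d\theta)^2/(d\sin\theta)^2$, which lies between $1-Cd^2\sin^2\theta$ and $(1+cd^2\sin^2\theta)^{-1}$. Hence
\begin{equation}\label{phi}
(1-Cqd^2t)_+\le\varphi(t)\le(1+cd^2t)^{-q},\qquad t\ge0 .
\end{equation}
Given a trial variance $\tau>0$ and a number $\nu\ge1$, set
\[
\eta=C_0\,\tau\sqrt{\nu(\nu+j)},\qquad \Phi_\tau(A)=\sum_{i=1}^m\varphi\Big(\frac{\lambda_i(A)}\eta\Big),\qquad N_\tau=\sum_{i=1}^m\frac{\eta}{|\lambda_i(Y)-\tau j+\ii\eta|},
\]
where $C_0$ is a large constant. Note that $N_\tau\le m$. When $N_\tau\le\nu$, we estimate $\Phi_\tau$ by
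\begin{equation}\label{stat}
\hat\Phi_\tau=-\re\frac1{\pi\ii}\oint\varphi\Big(-\frac{w(x)}\eta\Big)\frac{g(x)}{1+\tau g(x)}\,w'(x)\,dx,
\end{equation}
where
\[
g(x)=\tr(YY^T+x)^{-1},\qquad w(x)=(1+\tau g(x))^2x+\tau j\,(1+\tau g(x)).
\]
The contour is the positively oriented circle with centre $-\tau j+\ii\eta$ and radius $\eta/4$. The following lemma, proven in Appendix \ref{app:deconv}, bounds the error independently of the dimensions and of the signal.

\begin{lemma}\label{deconv}
If $Y=A+\sqrt\tau\,G$ with $A$ arbitrary, then for all $y>0$
\[
\PP\big(N_\tau\le\nu,\ |\hat\Phi_\tau-\Phi_\tau(A)|>y\big)\le C^{dq}/y+C/\nu^2 .
\]
\end{lemma}

We can now define the estimator. With a small constant $c_0$ and large constants $C_2,d_0$, take
\begin{equation}\label{tuning}
q=\lceil p\rceil,\quad d=\lfloor c_0\Lambda/q\rfloor,\quad \nu=m\wedge dk',\quad h=r\wedge k,\quad \delta=\frac{r}{\Lambda^4\sqrt{mM}} .
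\end{equation}
If $d<d_0$, put $\hat\sigma^2=\tilde v$. Otherwise say that $\tau$ is \emph{accepted} if $N_\tau>\nu$ or $\hat\Phi_\tau\ge k-h/4$. Let $\hat\tau$ be the smallest accepted point of the grid $(1+\delta)^{\mathbb Z}$ in the interval
\[
\Big[\frac{\tilde v}{(1+C_1\psi_0)(1+\delta)},\ \tilde v\Big],
\]
and put $\hat\sigma^2=(1+C_2\psi)\hat\tau$. If no point is accepted, put $\hat\sigma^2=\tilde v$. The computation needs the singular values of $Y$ and $O(\log^5M)$ one-dimensional integrals.

\begin{Theorem}\label{upper}
For all $1\le r<m\le M$, all $\sigma>0$ and all $A_0$ of rank at most $r$, with probability at least $0.95$,
\[
\sigma^2\le\hat\sigma^2\le(1+C\psi)\,\sigma^2 .
\]
\end{Theorem}

The proof is in Appendix \ref{app:upper}. The lower bound rests on two further lemmas, proven in Appendices \ref{app:sph} and \ref{app:design}. The first expands a spherical integral in terms of spectral moments. For an $n\times n$ matrix $B$ and an integer partition $\alpha$, write $\mathsf p_\alpha(B)=\prod_i n^{-1}\tr B^{\alpha_i}$.

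\begin{lemma}\label{sph}
Let $O$ be Haar distributed on $O(n)$, or on the block diagonal group $O(n_1)\times O(n_2)$ with $n_1+n_2=n$ and $n_1,n_2\ge n/3$. Let $B,S$ be symmetric with operator norms at most $1$. In the second case assume that their diagonal blocks vanish. If $n\ge C$, $1\le J\le\sqrt n/2$ and $t\ge0$, then
\[
\Big|\frac1{n^2}\log\E\, e^{tn\tr(OBO^TS)}-\sum_{l=1}^Jt^l\sum_{\alpha,\beta\vdash l}c_{\alpha\beta}\,\mathsf p_\alpha(B)\mathsf p_\beta(S)\Big|\le(Ct)^{J+1}.
\]
The coefficients do not depend on $B,S,t$, and $\sum_{\alpha,\beta\vdash l}|c_{\alpha\beta}|\le C^l$.
\end{lemma}

The second creates zeros in a spectrum without changing its first moments.

\begin{lemma}\label{design}
There is a constant $C_*$ with the following property. Let $K\ge1$ and $x_1,\dots,x_n\in[0,1]$. Suppose that
\begin{equation}\label{christoffel}
\sum_iP(x_i)\ge kP(0)+C_*^K\|P\|
\end{equation}
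for every polynomial $P$ of degree at most $K$ that is nonnegative on $[0,1]$. Then there are $x_1',\dots,x_n'\in[0,1]$, at least $k$ of them zero, such that $\sum_i(x_i')^l=\sum_ix_i^l$ for all $l\le K$.
\end{lemma}

\begin{Theorem}\label{lower}
For all $1\le r<m\le M$ there are two priors $\pi_0,\pi_1$ on the matrices of rank at most $r$, and two variances with $\sigma_0^2\ge(1+c\psi)\sigma_1^2$, such that the two resulting laws of $Y$ are within $0.1$ in total variation. Consequently, for every estimator $\bar\sigma^2$,
\begin{equation}\label{lb}
\sup_{\sigma>0,\ \rank(A_0)\le r}\PP\Big(\big|\log(\bar\sigma^2/\sigma^2)\big|\ge\tfrac12\log(1+c\psi)\Big)\ge0.4 .
\end{equation}
If $\Xi$ exceeds a numerical constant, one can take $\pi_0$ concentrated at $0$, $\sigma_0^2\le2$, $\sigma_1^2\le C/\Xi$ and $\pi_1(\|A_0\|_2^2\ge mM/2)\ge0.95$.
\end{Theorem}

The proof is in Appendix \ref{app:lower}. By Theorems \ref{upper} and \ref{lower}, $\psi$ is the minimax rate for $|\bar\sigma^2/\sigma^2-1|$ when $\psi\lesssim1$. When $\psi$ is large, the data determine $\sigma^2$ only up to a factor of order $\psi$. For $r\le m/2$ the rate is
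\begin{equation}\label{lowrank}
\psi\asymp\frac{r}{\sqrt{mM}\,\log^2(er)} .
\end{equation}
Thus the parametric rate is lost as soon as $r\to\infty$. In the other direction, the rate $r/\sqrt{mM}$ of Lemma \ref{pilot} can be improved by exactly $\log^2r$. For $r\le m/2$ our priors give $Y$ independent Gaussian columns, conditionally on a rotation. So \eqref{lowrank} is also the minimax rate in the spiked covariance model with dimension $m$, sample size $M$ and $r$ spikes.

Let us compare these results with earlier work. The estimators of the noise level in \cite{KN,GD,PLY} are designed for a fixed rank. Shen \cite{Shen} studies the noise level for signal classes of bounded covering complexity, and obtains rates up to logarithmic factors. We are not aware of a previous sharp rate under a rank constraint when the rank grows. Logarithmic gains of a similar nature are known for sparse vectors, both for the variance \cite{CCNT} and for a location parameter under one-sided contamination \cite{CDRV}. The latter paper also uses Chebyshev polynomials and a scan over trial values.

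Several tools come from elsewhere. The change of variable $w(x)$ is that of the Dozier--Silverstein equation \cite{DoS}. Contour integral estimators of spectral functionals were developed by Mestre \cite{Mestre}, and moment estimators of a spectrum by Kong and Valiant \cite{KV}. Lower bounds by moment matching go back to \cite{LNS}. They normally rely on independent coordinates, which a spectrum does not have, and Lemma \ref{sph} takes the place of independence. Its proof is a finite-dimensional form of the loop equation method of \cite{CGM,Chatterjee}.

\section{Matrix Regression}\label{reg}

Consider model \eqref{regression} with an arbitrary design $V$. Put $\rho=\rank(V)$, $m=\rho\wedge m_2$ and $M=\rho\vee m_2$. Fix $1\le r<m$, and define $\Xi$ and $\psi$ by \eqref{rate}. When $\sigma$ is known, the optimal prediction error is of order $\sigma^2M\rank(VA_0)$. We define the price $\mathcal D(V,r)$ of not knowing $\sigma$ as the infimum of the numbers $D$ for which some estimator $\hat A$ satisfies
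\begin{equation}\label{def}
\PP\Big(\|V(\hat A-A_0)\|_2^2\le D\,\sigma^2M\,\big(\rank(VA_0)\vee1\big)\Big)\ge0.9
\end{equation}
for all $\sigma>0$ and all $A_0$ with $\rank(VA_0)\le r$.

\begin{Theorem}\label{price}
If $\rho=n$, then $\mathcal D(V,r)\asymp1+\Xi$. If $\rho<n$, then $\mathcal D(V,r)\asymp1$. In both cases, the bound of Theorem \ref{upper} is attained by some estimator, and \eqref{lb} holds, with $\psi$ replaced by $\psi'=\psi\wedge((n-\rho)m_2)^{-1/2}$.
\end{Theorem}

\begin{proof}
Use an orthonormal basis adapted to the column space of $V$, and transpose if necessary. The data become an observation $Y$ from \eqref{model}, whose signal represents $VA_0$, together with $(n-\rho)m_2$ independent $N(0,\sigma^2)$ variables. The prediction loss becomes the Frobenius loss. We use the notation of \eqref{model}.

The accuracy $\psi'$ is attained by $\hat\sigma^2$ or by a multiple of the sum of squares of the extra variables. For the lower bound, add the same amount to both variances in Theorem \ref{lower}, so that their ratio becomes $1+c\psi'$. This cannot increase the total variation distance. The extra variables add at most $0.1$ to it if $c$ is small.

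We therefore have an estimator with $\sigma^2\le\bar\sigma^2\le(1+C\psi')\sigma^2$ with probability $0.95$. Let $\hat A$ be the soft thresholding of the singular values of $Y$ at level $\lambda=6\bar\sigma\sqrt M$. If also $\|G\|_\infty\le6\sqrt M$, then $\rank(\hat A)\le\rank(A_0)$ and $\|\hat A-A_0\|_\infty\le2\lambda$. Hence $\|\hat A-A_0\|_2^2\le8\lambda^2\rank(A_0)$. This gives both upper bounds on $\mathcal D$, since $\psi'\le\Xi$, and $\psi'\le1$ when $\rho<n$.

The matrices with one nonzero row form a Gaussian location model of dimension $M$, so $\mathcal D\ge c$ always. Finally let $\rho=n$ and let $\Xi$ be large. Then $k'<M/2$, so $\Xi\le2M\le4m$ by \eqref{elem}. Suppose that \eqref{def} holds with $D\le c\,\Xi$, and use the priors in the last sentence of Theorem \ref{lower}. For small $c$, the event $\|\hat A\|_2^2\le mM/100$ has probability at least $0.9$ under the first law and at most $0.15$ under the second. This contradicts the total variation bound.
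\end{proof}

Take $n=\rho=m_2=m$. With $r=m-\lceil m/\log m\rceil$, the estimator in this proof is fully data driven. It attains the rate for known $\sigma$ at every rank up to $m-\lceil m/\log m\rceil$, whereas \cite{GK} needs rank below $m/8$. No estimator does so up to rank $m-o(m/\log m)$. So the restrictions in \cite{Giraud,GK} come from the methods, but a price does exist, and it grows to order $m$ at rank $m-1$. If $M\ge(1+\epsilon)m$, then $\Xi\le2(1+1/\epsilon)$, and the price is bounded for all $r<m$.

Our results are for Gaussian noise, and the constants have not been optimized. The lower bounds remain valid when only a subset of the entries of $Y$ is observed, but we do not claim that they are sharp for matrix completion.

\appendix
\section{Proof of Theorem \ref{upper}}\label{app:upper}

The constants are chosen in the order $c_0,C_2,d_0$. If $d<d_0$, then $p\gtrsim\Lambda$. Hence $\psi\gtrsim\psi_0$, and Lemma \ref{pilot} suffices.

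Let $d\ge d_0$. Then $\Lambda$ is as large as we wish, $p\le\Lambda/2$ and $\Xi\asymp M/(dk')$. By \eqref{elem}, $\nu\ge h\ge e^{\Lambda/2-1}$. We choose $c_0$ so that the bound in Lemma \ref{deconv}, with $y=h/8$, is at most $Ch^{-1/2}$.

If $\nu=m$, then $dk'\ge m\vee k'\ge M/2$, so $\Xi\lesssim1$. If $\nu=dk'<m$, then $r\asymp m\asymp M$, $j\le\nu$ and $\psi\asymp\Xi\asymp M/\nu$. In both cases
\begin{equation}\label{psi}
\psi\asymp\frac rm\cdot\frac{M\eta}{\tau d^2k'^2},\qquad \eta\ge\tau k'\sqrt{m/M}.
\end{equation}
For a fixed $\tau\le\sigma^2$ we may write $Y=A_\tau+\sqrt\tau\,G$ with $A_\tau=A_0+\sqrt{\sigma^2-\tau}\,G'$. We apply Lemma \ref{deconv} conditionally on $A_\tau$.

\medskip\noindent\textbf{A value near $\sigma^2$ is accepted.}
Let $\tau$ be the largest grid point not exceeding $\sigma^2$, so that $\sigma^2-\tau\le\delta\tau$. By \eqref{phi}, Lemma \ref{small}(ii) and \eqref{psi},
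\[
\E\big(k-\Phi_\tau(A_\tau)\big)_+\le\frac{Cqd^2\,\delta\tau kk'}{\eta}\le\frac{Crk}{m\Lambda^2}\le\frac{Ch}{\Lambda^2}.
\]
Thus $\Phi_\tau(A_\tau)\ge k-h/8$ with probability at least $1-C/\Lambda^2$. By Lemma \ref{deconv}, $\tau$ is accepted with probability at least $0.99$.

\medskip\noindent\textbf{Small values are rejected.}
Fix $\tau\le\sigma^2/(1+C_2\psi)$. By Lemma \ref{small}(i), \eqref{phi} and \eqref{psi}, with probability at least $1-e^{-k}$,
\[
\varphi\Big(\frac{\lambda_i(A_\tau)}\eta\Big)\le\Big(1+D\,\frac rm\Big(\frac{8(i+j)}{k'}\Big)^2\Big)^{-q}\qquad\text{for all }i>k/8,
\]
where $D=cC_2$. For these $i$ we have $8(i+j)\ge k'$. If $r\le m/2$ and $D\ge12$, we get
\[
\Phi_\tau(A_\tau)\le m-\frac{7m}8\cdot\frac{Dr/m}{1+Dr/m}\le m-\frac{3r}2=k-\frac h2 .
\]
If $r>m/2$ and $D$ is large, \eqref{elem} gives
\[
\Phi_\tau(A_\tau)\le k/8+C(D/2)^{-q}(m\wedge k')\le k/2=k-h/2 .
\]
We also need $N_\tau\le\nu$. This is automatic if $\nu=m$. Otherwise $\tau j\le\eta\le C\tau\nu$ and $\sigma^2\ge cC_2\tau M/\nu$. Lemma \ref{small}(i), applied to $Y$, then gives with probability at least $1-e^{-k}$
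\[
N_\tau\le3\sum_i\frac\eta{\lambda_i(Y)+\eta}\le C\Big(k+\sqrt{\eta M/\sigma^2}\Big)\le C\nu\big(d^{-1}+C_2^{-1/2}\big)\le\nu .
\]
So $\tau$ is accepted with probability at most $Ch^{-1/2}$.

\medskip\noindent\textbf{Union bound.}
On the event of Lemma \ref{pilot}, the grid point of the first step is scanned. Every scanned point with $\tau\le\sigma^2/(1+C_2\psi)$ lies in the deterministic interval
\[
\Big[\frac{\sigma^2}{(1+C_1\psi_0)(1+\delta)},\ \frac{\sigma^2}{1+C_2\psi}\Big].
\]
This interval contains at most $C\Lambda^5$ grid points. Indeed, if $k'\ge M/2$, then $\psi_0\le2\Lambda^4\delta$. Otherwise $\delta\ge\Lambda^{-4}/2$, and we use $\psi_0\le\Lambda^2\psi$. Since $C\Lambda^5h^{-1/2}\le0.01$ for large $d_0$, we obtain $\sigma^2/(1+C_2\psi)<\hat\tau\le\sigma^2$ with probability at least $0.95$. \qed

\section{Proofs of Lemmas \ref{small} and \ref{pilot}}\label{app:small}

\textbf{Lemma \ref{small}.} We may take $v=1$. For (i) we use a device from \cite{SST}. Delete $i-1$ rows of $X$ to obtain $X'$, and let $W=(X'X'^T)^{-1}$. By interlacing, $\lambda_i(X)\ge1/\|W\|_\infty$. For a fixed unit vector $u$, rotate the rows so that $u=e_1$. Then $1/(u^TWu)$ is the squared distance from the first row to the span of the others, so it stochastically dominates $\chi^2_{i+j}$.

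Let $\xi$ be an independent standard Gaussian vector. Then $\xi^TW\xi$ is at least $\|W\|_\infty$ times the square of the component of $\xi$ along the top eigenvector. With $s=(i+j)/4$, this gives
\[
\E\|W\|_\infty^s\ \E|\xi_1|^{2s}\le\E|\xi|^{2s}\ \E(\chi^2_{4s})^{-s}\le(CM)^s(C/s)^s .
\]
Since $\E|\xi_1|^{2s}\ge(cs)^s$, Markov's inequality gives $\PP(\lambda_i(X)\le\epsilon(i+j)^2/M)\le(C\epsilon)^{(i+j)/4}$. Take $\epsilon$ small and sum over $i>k/8$.

For (ii), rotate so that the last $k$ rows of $A$ vanish. Let $\Pi$ project onto the span of the first $r$ rows of $X$. Then $X\Pi$ has rank $r$, so $\sum_{i\le k}\lambda_i(X)\le\|X-X\Pi\|_2^2$. As $\Pi$ is independent of the last $k$ rows, the right side is $\chi^2_{kk'}$. \qed

\medskip\noindent\textbf{Lemma \ref{pilot}.} Let $Z=\sum_{i\le k}\lambda_i(Y)/(\sigma^2kk')$. Note that $\psi_0^2kk'\ge rk/m\ge1/2$. By Lemma \ref{small}, with probability at least $0.99$,
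\[
ck'/M\le Z\le1+C/\sqrt{kk'}\le1+C(\psi_0\wedge1).
\]
Restricting to a $k'$-dimensional subspace of $\ker A_0$ shows that $YY^T\succeq\sigma^2W$, where $W$ is an $m\times m$ Wishart matrix with $k'$ degrees of freedom. With probability at least $0.99$, both $\|W-k'I\|_\infty$ and $|\tr W-mk'|$ are at most $C\sqrt{mM}$. The $k$ smallest eigenvalues of $W$ then have sum at least $kk'-C(r\wedge k)\sqrt{mM}$. Hence $Z\ge1-C\psi_0$. Since $M/k'\le2(1+\psi_0)$, the two lower bounds together give $Z\ge(1+C\psi_0)^{-1}$. Rescaling proves the lemma. \qed

\section{Proof of Lemma \ref{deconv}}\label{app:deconv}

\textbf{An identity.} Let $Y=A+\sqrt\tau\,G$ and $x\notin\R$. Put $R=(YY^T+x)^{-1}$ and $g=\tr R$. Differentiating $R$ and integrating by parts gives
\begin{align}
\sqrt\tau\,\E[RG]&=-\tau\,\E[gRY+R^2Y],\notag\\
\sqrt\tau\,\E[RYG^T]&=\tau\,\E[(j+xg)R-RYY^TR].\label{stein}
\end{align}
Let $\bar g=\E g$, $g^\circ=g-\bar g$, $b=1+\tau\bar g$ and $\bar w=b(bx+\tau j)$. Assume that $\bar w\notin(-\infty,0]$, and put $Q=(AA^T+\bar w)^{-1}$. The first identity reads $b\,\E[RY]=\E[R]A-\tau\E[g^\circ RY+R^2Y]$. Insert both identities in
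\[
I=x\E R+\E[RY]A^T+\sqrt\tau\,\E[RYG^T],
\]
multiply by $bQ$ and take the trace. We obtain
\begin{equation}\label{master}
\begin{split}
b\tr Q-\bar g={}&-\tau\,\E\big[g^\circ\tr(RYA^TQ)+\tr(R^2YA^TQ)\big]\\
&+b\tau\,\E\big[xg^\circ\tr(RQ)-\tr(RYY^TRQ)\big].
\end{split}
\end{equation}
For a fixed matrix $B$, the gradients with respect to $Y$ satisfy
\begin{equation}\label{grad}
\begin{split}
\|\nabla\tr(RB)\|_2&\le2\|B\|_\infty\|R\|_2\|RY\|_\infty,\\
\|\nabla\tr(RYB)\|_2&\le\|B\|_\infty\big(\|R\|_2\|I-Y^TRY\|_\infty+\|RY\|_2\|RY\|_\infty\big).
\end{split}
\end{equation}

\medskip\noindent\textbf{Estimates.} Write $N=N_\tau$ and $\Theta=1+\tau j/\eta$. The definition of $\eta$ gives
\begin{equation}\label{theta}
\tau\Theta\nu\le\eta .
\end{equation}
Let $x$ lie in the disc with centre $-\tau j+\ii\eta$ and radius $\eta/2$. Then $|x|\le C\Theta\eta$, and $\lambda/|\lambda+x|\le C\Theta$ for all $\lambda\ge0$. Therefore
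\[
\|R\|_\infty\le\frac2\eta,\quad\|R\|_1\le\frac{2N}\eta,\quad\|RY\|_\infty^2\le\frac{C\Theta}\eta,\quad\|RY\|_2^2\le\frac{C\Theta N}\eta,\quad\|Y^TRY\|_\infty\le C\Theta .
\]
Similarly $\|\nabla N\|_2^2\le C\Theta N/\eta$, so $\Var N\le C\,\E N/\nu$ by the Poincar\'e inequality. If $\E N>2\nu$, then $\PP(N\le\nu)\le C/\nu^2$ and we are done. Assume from now on that $\E N\le2\nu$.

Put $\zeta=x+\tau j$, so that $w=(1+\tau g)\big((1+\tau g)\zeta-\tau^2jg\big)$. If $|g|\le4\nu/\eta$, then $|\tau g|\le4/C_0$ and $|\tau^2jg|\le4\eta/C_0^2$. For large $C_0$ we thus have $|\bar w-\zeta|\le\eta/100$ on the disc, and also $|w-\zeta|\le\eta/100$ when $N\le\nu$. In particular $\|Q\|_\infty\le C/\eta$ and $\|A^TQ\|_\infty\le C/\sqrt\eta$. By \eqref{grad} and \eqref{theta},
\[
\Var g\le C/\eta^2,\qquad\Var\tr(RQ)\le C/\eta^4,\qquad\Var\tr(RYA^TQ)\le C\Theta/\eta^2 .
\]
The two terms of \eqref{master} that contain $g^\circ$ are covariances. Each of the four terms is therefore at most $C\tau\Theta\nu/\eta^2\le C/\eta$ in modulus. With $g_A(w)=\tr(AA^T+w)^{-1}$, we have shown that
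\[
|g_A(\bar w)-\bar g/b|\le C/\eta .
\]
Taking imaginary parts gives $\sum_i(\lambda_i(A)+\eta)^{-2}\le C\nu/\eta^2$. On $\{N\le\nu\}$ we have $|w-\bar w|\le C\tau\Theta\eta|g^\circ|$, and so $|g_A(w)-g_A(\bar w)|\le C|g^\circ|$ by \eqref{theta}. It follows that
\begin{equation}\label{pointwise}
\E\Big[\Big|\frac g{1+\tau g}-g_A(w)\Big|\,\mathbf 1_{N\le\nu}\Big]\le\frac C\eta .
\end{equation}

\medskip\noindent\textbf{The contour.} Suppose that $N\le\nu$. As $x$ runs over the contour in \eqref{stat}, $w$ winds once around $\ii\eta$ within the annulus $\eta/5\le|w-\ii\eta|\le\eta/3$. There $|\varphi(-w/\eta)|\le C^{dq}$, and $|w'|\le2$ by Cauchy's estimate.

For $t\ge0$ the function $w\mapsto\varphi(-w/\eta)/(t+w)$ is $O(w^{-2})$ at infinity. Its residue at $-t$ is $\varphi(t/\eta)$, and its residues at $\pm\ii\eta$ are conjugate. Since the residues sum to zero, $\Phi_\tau(A)$ equals the right side of \eqref{stat} with $g/(1+\tau g)$ replaced by $g_A(w)$. Now \eqref{pointwise} gives $\E\big[|\hat\Phi_\tau-\Phi_\tau(A)|\mathbf 1_{N\le\nu}\big]\le C^{dq}$, and Markov's inequality concludes. \qed

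\section{Proof of Lemma \ref{sph}}\label{app:sph}

Let $\Pi^s$ be the projector onto block $s$, which has size $n_s$. For $O(n)$ there is a single block. Let $X$ range over the matrices $e_ae_b^T-e_be_a^T$ with $a<b$ in block $s$, and let $\partial_X$ be the derivative along $u\mapsto Oe^{uX}$. Define
\[
\Delta F=\sum_s\frac1{n_s-1}\sum_X\partial_X^2F,\qquad\Gamma(F,F')=\sum_s\frac1{n_s-1}\sum_X\partial_XF\,\partial_XF' .
\]
A direct computation gives $\Delta O_{ab}=-O_{ab}$ and
\begin{equation}\label{magic}
\Gamma(O_{ab},O_{cd})=\sum_s\frac{\Pi^s_{ac}\Pi^s_{bd}-(O\Pi^s)_{ad}(O\Pi^s)_{cb}}{n_s-1}.
\end{equation}
Put $F_0=n^{-1}\tr(OBO^TS)$. Let $\E_t$ be the expectation under the Haar measure tilted by $e^{tn^2F_0}$. Integration by parts gives
\begin{equation}\label{loop}
\E_t\big[\Delta F+tn^2\Gamma(F,F_0)\big]=0 .
\end{equation}

A \emph{loop} is $n^{-1}$ times the trace of a word in $O,O^T,B,S,\Pi^s$. Its length is the number of letters $O$ and $O^T$. A \emph{monomial} is a product of loops, and its degree is the sum of their lengths. Every monomial is bounded by $1$ in absolute value. For a constant $\xi\ge9$, give a loop of length $\ell$ the weight
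\[
W(0)=1,\qquad W(\ell)=\xi^{\ell-1}/\ell^2\quad(\ell\ge1),
\]
and give a monomial the product of the weights of its loops. We work with formal linear combinations of monomials, with the weighted $\ell^1$ norm $|\cdot|_W$. Since $W\ge1$, this norm dominates the supremum norm.

Let $F$ be a monomial of degree $1\le D\le\sqrt n$. Then $\Delta F+DF$ is the sum, over ordered pairs of distinct letters $O$ or $O^T$ in $F$, of the terms produced by \eqref{magic}. There are at most four terms for each pair, and they are of three kinds.
\begin{itemize}
\item A loop of length $\ell$ splits in two, with a coefficient at most $4$ in modulus. The new lengths are positive with sum $\ell$ (for two equal letters) or nonnegative with sum $\ell-2$ (for $O$ and $O^T$). Given the first letter, each pair of lengths arises a bounded number of times. Since
\[
\sum_{a+b=\ell,\ a,b\ge1}W(a)W(b)+\sum_{a+b=\ell-2,\ a,b\ge0}W(a)W(b)\le\frac C\xi\,W(\ell),
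\]
these terms have total norm at most $CD\xi^{-1}|F|_W$.
\item A loop of length $\ell$ becomes one loop of length $\ell$ or $\ell-2$, with a coefficient at most $4/n$. The total norm is at most $CD^2n^{-1}|F|_W$.
\item Two loops of lengths $\ell,\ell'$ merge into one of length $\ell+\ell'$ or $\ell+\ell'-2$, with a coefficient at most $4/n^2$. The weight grows by a factor at most $\xi D^2$. The total norm is at most $C\xi D^4n^{-2}|F|_W$.
\end{itemize}
Fix $\xi$ large and then take $n$ large. The map $\mathcal RF=F+\Delta F/D$ satisfies $|\mathcal RF|_W\le|F|_W/2$ and does not increase the degree. The map $\mathcal MF=n^2\Gamma(F,F_0)/D$ merges $F_0$ into a loop of $F$. It satisfies $|\mathcal MF|_W\le C\xi^2|F|_W$ and increases the degree by at most $2$.

Set $\mathcal R=\mathcal M=0$ in degree zero, extend both maps linearly, and let $\mathcal P$ be the projection onto degree zero. Equation \eqref{loop} says that $\E_t(1-\mathcal R)F=\mathcal PF+t\E_t\mathcal MF$. Hence, in degree at most $\sqrt n$,
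\[
\E_tF=\mathcal P(1-\mathcal R)^{-1}F+t\,\E_t\mathcal M(1-\mathcal R)^{-1}F .
\]
Applying this $J$ times, starting from $F_0$, gives
\[
\Big|\E_tF_0-\sum_{l=1}^Jt^{l-1}\Psi_l\Big|\le(Ct)^J,\qquad|\Psi_l|_W\le C^l .
\]
Here $\Psi_l$ has degree zero, and each of its monomials contains $l$ letters $B$ and $l$ letters $S$.

In $F_0$, the row indices of $O$ are joined through $S$ and the column indices through $B$. Formula \eqref{magic} joins rows only to rows and columns only to columns. So no loop of length zero contains both $B$ and $S$. A loop of length zero with $a\ge1$ letters $B$ equals $n^{-1}\tr B^a$ times $0$, $1/2$ or $1$, because $\Pi^1B=B\Pi^2$ in the case of two blocks. The same holds for $S$. Thus $\Psi_l$ has the required form. Finally, $\E_tF_0$ is the derivative in $t$ of $n^{-2}\log\E e^{tn^2F_0}$, and we integrate from $0$ to $t$. \qed

\section{Proof of Lemma \ref{design}}\label{app:design}

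Let $u_l=l/(K+1)$ for $1\le l\le K$. Let $H$ be the $K$th power of a large integer, and choose $C_*$ so that $KH\le C_*^K$. By \eqref{christoffel}, the functional
\[
P\mapsto\sum_iP(x_i)-kP(0)-H\sum_lP(u_l)
\]
is nonnegative on the polynomials of degree at most $K$ that are nonnegative on $[0,1]$. By the Riesz extension theorem it is represented by a positive measure on $[0,1]$. The mass of this measure is the integer $n-k-KH$. Cut it into consecutive pieces of mass one, and replace each piece by a point of its support. As $x^l$ increases from $0$ to $1$, each moment changes by at most $1$.

To compensate, we need $u_1',\dots,u_K'\in[0,1]$ whose first $K$ power sums differ from those of the $u_l$ by prescribed amounts $e_1,\dots,e_K$, with $|e_l|\le1/H$. By Newton's identities, complex solutions are given by
\[
\prod_l(1-u_l's)\equiv\prod_l(1-u_ls)\,\exp\Big(-\sum_{l\le K}e_ls^l/l\Big)\pmod{s^{K+1}} .
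\]
So the coefficients of $\prod_l(u-u_l')$ and $\prod_l(u-u_l)$ differ by at most $2^K(e^{K/H}-1)$ in $\ell^1$ norm. At the points $(l+\frac12)/(K+1)$, $0\le l\le K$, the second polynomial alternates in sign and has modulus at least $c^K$. By the choice of $H$ the first polynomial alternates as well, and so its $K$ roots lie in $(0,1)$.

The required family consists of the points chosen above, $k$ zeros, and $H$ copies of each $u_l'$. \qed

\section{Proof of Theorem \ref{lower}}\label{app:lower}

Inequality \eqref{lb} follows from the first assertion by the usual reduction to testing. To construct the priors we use the following observation.
\begin{itemize}
\item[$(\ast)$] If two laws both give mass at least $0.99$ to a set on which their log-likelihood ratio oscillates by at most $0.01$, then they are within $0.02$ in total variation.
\end{itemize}
We distinguish two cases, according to a small constant $c_*$ that is fixed in the second.

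\subsection{The case $k'\ge c_*M$}

Let $r_0$ be a large constant. If $r<r_0$, then $\psi\le C/\sqrt{mM}$. It suffices to take $A_0=0$ with the variances $1+c/\sqrt{mM}$ and $1$.

Let $r\ge r_0$. With small constants $c$, put
\[
\ell=\log(m/k),\qquad K=\lfloor c\log r\rfloor,\qquad\epsilon=c\,\ell(1+\ell)/\log^2r .
\]
We have $r/m\le\ell\le\log(r+1)$, $p\le1+\ell$ and $\Lambda\gtrsim\log r$. Therefore
\[
\epsilon\le1/4,\qquad\epsilon\le Cr/m,\qquad\psi\le C\epsilon\sqrt{m/M}.
\]

\medskip\noindent\textbf{Two spectra.} Let $\epsilon=z_0<\dots<z_K=1$ be the extremal points of the Chebyshev polynomial of degree $K$ on $[\epsilon,1]$. For $\deg P\le K$, Lagrange interpolation gives $P(0)=\sum_lw_lP(z_l)$. Here $w_0\ge1$ and the signs of the $w_l$ alternate, so
\[
\sum_l|w_l|=T_K\Big(\frac{1+\epsilon}{1-\epsilon}\Big)\le\cosh(4K\sqrt\epsilon)\le\frac{1+e^\ell}2=1+\frac r{2k}.
\]
Place $\lceil k|w_l|\rceil$ points at $z_l$. To reach a total of $m$ points, at least $r/2-K-1$ remain to be placed, and we spread them evenly over the nodes. Since $\|P\|\le C^K\max_l|P(z_l)|$, condition \eqref{christoffel} holds by the choice of $K$.

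Lemma \ref{design} now gives diagonal $m\times m$ matrices $B_0,B_1$, with entries in $[0,1]$, such that $\tr B_0^l=\tr B_1^l$ for $l\le K$. Their smallest entries are $\epsilon$ and $0$ respectively, each with multiplicity at least $k$. In particular, for every nonempty partition $\alpha$,
\begin{equation}\label{pB}
0\le\mathsf p_\alpha(B_s)\le\epsilon+r/m\le Cr/m,\qquad s=0,1 .
\end{equation}

\medskip\noindent\textbf{The priors.} Let $\theta$ be a small constant and let $O$ be Haar on $O(m)$. Under hypothesis $s$, let $Y=\Sigma_s^{1/2}G$, where
\[
\Sigma_s^{-1}=I-\theta\sqrt{m/M}\;OB_sO^T,\qquad\sigma_0^{-2}=1-\theta\epsilon\sqrt{m/M},\qquad\sigma_1=1 .
\]
The matrix $\Sigma_s-\sigma_s^2I$ is positive semidefinite of rank at most $r$. So this is model \eqref{model} with $A_0=(\Sigma_s-\sigma_s^2I)^{1/2}G'$, and $\sigma_0^2\ge1+c\psi$. Put $S=(YY^T-MI)/(10\sqrt{mM})$. With respect to the standard Gaussian law, the density of $Y$ is a constant times
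\begin{equation}\label{lik}
\E_O\exp\big(5\theta m\tr(OB_sO^TS)\big).
\end{equation}

\medskip\noindent\textbf{A typical set.} Under either hypothesis, $\|S\|_\infty\le1$ with probability at least $0.999$. Let $S_*=(GG^T-MI)/(10\sqrt{mM})$. Let $f_l(u)=u^l$ on $[-1,1]$, extended continuously by constants. This function is $l$-Lipschitz and has total variation at most $2$. Since $YY^T-\sigma_s^2GG^T$ has rank at most $2r$, interlacing gives
\[
\E|\tr f_l(S)-\tr f_l(S_*)|\le4r+l(\sigma_s^2-1)\sqrt{mM}\le Clr .
\]
By the Poincar\'e inequality, $\Var\tr f_l(S_*)\le l^2$. Hence the set
\[
\mathcal S=\big\{\|S\|_\infty\le1,\ \ |\tr S^l-\E\tr f_l(S_*)|\le C2^lr\ \text{ for all }l\ge1\big\}
\]
has probability at least $0.99$ under both hypotheses. For $\beta\vdash l$, the oscillation of $\mathsf p_\beta(S)$ on $\mathcal S$ is at most $C^lr/m$.

Apply Lemma \ref{sph} to \eqref{lik} with $J=\lfloor\sqrt m/2\rfloor$. The terms with $l\le K$ cancel in the log-likelihood ratio. By \eqref{pB}, its oscillation on $\math$-valued set $\mathcal S$ is at most
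\[
r^2\sum_{l>K}(C\theta)^l+4m^2(C\theta)^{J+1}.
\]
This is below $0.01$ when $\theta$ is a small enough constant, and $(\ast)$ applies.

\subsection{The case $k'<c_*M$}

Now $r\asymp m\asymp M$ and $p\le\Lambda=\log(ek')$. Put
\[
a=C_ak',\qquad L=C_Lk'\Lambda/p=C_LM/\Xi,\qquad\varpi(y)=(1+y^2/M^2)^{-1}.
\]
We choose $C_a$ large, then $C_L$ large, then $c_*$ small. In particular $L$ and $M$ are as large as we wish, $L\le M\log(eM)$, and $a$ is a small fraction of $L\wedge M$.

If $L\le M/100$, let $A_1=0$. Otherwise let $A_1$ have the nonzero singular values $\sqrt M\tan(\pi i/(m+2))$, $1\le i\le m/2$. In both cases $\rank(A_1)\le r$. Define
\[
X=A_1+G,\qquad y_i=\sqrt{M\lambda_i(X)},\qquad s(\zeta)=\sum_i\frac\zeta{y_i^2-\zeta^2}.
\]
We shall move $k$ of the $y_i$ to zero, changing only those in $[0,L]$.

\medskip\noindent\textbf{Step 1: density of the $y_i$.} We claim that there is a numerical constant $\gamma\in(0,1/2)$ such that, with $\eta=L^{1-\gamma}$,
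\begin{equation}\label{density}
\PP\big(\im s(y+\ii\eta)<c\,\varpi(y)\big)\le L^{-\gamma}\quad(a\le y\le L),\qquad\E\im s(\ii L)\le C .
\end{equation}
The constants here do not depend on $C_a$ or $C_L$.

\emph{Suppose that $A_1=0$.} We bound the second moment of the loop equation, in the spirit of \cite{BMP}. Let $a\le|\zeta|\le2L$ and $\im\zeta\ge1$, and let $\mathcal G$ be the resolvent of the dilation of $G$ at $\zeta/\sqrt M$. Its upper right block is $F=(GG^T-\zeta^2/M)^{-1}G$. Also
\[
\|\mathcal G\|_2^2\le M(2|s|+1)/\im\zeta .
\]
The divergence computation behind \eqref{stein} gives
\[
\tr(FG^T)-\operatorname{div}F=M\mathcal E+\tr(FF^T),\qquad\mathcal E=s^2+\Big(\frac\zeta M-\frac j\zeta\Big)s+\frac mM .
\]
Integrating by parts twice, the second moment of the left side is at most
\[
\E\|F\|_2^2+\E\sum_{u,v}\|\partial F/\partial G_{uv}\|_2^2\le\E\|\mathcal G\|_2^2+4\E\|\mathcal G\|_2^4 .
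\]
Hence $\|\mathcal E\|_{L^2}\le C(1+\|s\|_{L^2})/\im\zeta$. Since $|s|^2\le|\mathcal E|+|s|+1$, we get $\|s\|_{L^2}\le C$, and then $\|\mathcal E\|_{L^2}\le C/\im\zeta$. If $|\mathcal E|\le0.01$, then $|s^2+1|\le1/4$. As $\im s>0$, this forces $|s-\ii|\le1/4$. So \eqref{density} holds for any fixed $\gamma<1/2$.

\emph{Suppose that $A_1\neq0$.} Then $\im s(\ii L)\le m/L\le100$. Put
\[
z=\frac{y+\ii\eta}M,\qquad\bar s=\E s(Mz),\qquad\omega_1=z+\bar s,\qquad\omega_2=\omega_1-\frac j{Mz},\qquad t_i=\frac{\lambda_i(A_1)}M .
\]
Then $\kappa:=\im\omega_2\ge\im\omega_1\ge\im z$, and $M^{-2\gamma}\le\im z\le M^{-\gamma/2}$. Apply \eqref{master} to $X/\sqrt M$, with $\tau=1/M$ and $x=-z^2$. In this case $b=\omega_1/z$ and $\bar w=-\omega_1\omega_2$. For $t\ge0$ both $|t+x|$ and $|t+\bar w|$ are at least $(\im z)^2$. So $|b|$, $|x|$ and all the operator norms needed in \eqref{master} and \eqref{grad} are at most $(\im z)^{-C}$. For small $\gamma$ this gives $\Var s(Mz)\le1/M$ and
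\[
\bar s=\frac1M\sum_i\frac1{t_i/\omega_1-\omega_2}+\varepsilon,\qquad|\varepsilon|\le\im z .
\]
Let $\Sigma=M^{-1}\sum_i|t_i/\omega_1-\omega_2|^{-2}$. Taking imaginary parts gives $\kappa\Sigma\le\im\bar s+\im z\le\kappa$, so $\Sigma\le1$. It follows that $|\bar s|\le2$. It also follows that $|\omega_2|\ge1/2$, because at least $M/4$ of the $t_i$ vanish.

Suppose that $\kappa\le0.1$. Since $|\omega_1-\omega_2|\le1/C_a$, the real parts of $\omega_1$ and $\omega_2$ have the same sign and are comparable. Their geometric mean lies between $1/3$ and $|z|+3$. At least $cM\kappa\varpi(y)$ of the numbers $\sqrt{t_i}$ are within $\kappa$ of this mean, and each of them satisfies $|t_i/\omega_1-\omega_2|\le C\kappa$. Thus $1\ge\Sigma\ge c\varpi(y)/\kappa$.

In all cases, then, $\kappa\ge c\varpi(y)$. Now $0\le\kappa-\im\bar s\le(1+1/|z|)\im z$, while $1/|z|$ and $1/\varpi(y)$ are bounded by a power of $\log M$. Hence $\im\bar s\ge c\varpi(y)$, and Chebyshev's inequality gives \eqref{density}.

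\medskip\noindent\textbf{Step 2: condition \eqref{christoffel}.} Let $K=\lfloor c\log L\rfloor$ with $c$ small. By \eqref{density}, there is an event $\Omega$ of probability at least $0.99$ on which two things hold. First, $\im s(\ii L)\le C$. Second, $\im s(y+\ii\eta)\ge c\varpi(y)$ for all $y\in[a,L]$ outside a set of measure $C\eta$.

Let $P\ge0$ on $[0,1]$ have degree at most $K$, and put $f(y)=P(y^2/L^2)(1-|y|/L)_+$. By Markov's polynomial inequality, $f$ is Lipschitz with constant $CK^2\|P\|/L$. Let $f_\eta$ be its convolution with the Poisson kernel $\eta/(\pi(y^2+\eta^2))$. Then
\[
\int f(y)\im s(y+\ii\eta)\,dy=\pi\sum_if_\eta(y_i),\qquad|f_\eta(y)-f(y)|\le CK^2\|P\|\,\eta\log L\;\frac L{L^2+y^2}.
\]
Since $\sum_iL/(L^2+y_i^2)=\im s(\ii L)$, we obtain on $\Omega$, simultaneously for all such $P$,
\begin{equation}\label{quad}
\sum_{y_i\le L}P(y_i^2/L^2)\ge c\,I-L^{1-\gamma/2}\|P\|,\qquad I=\int_a^{L/2}P(y^2/L^2)\varpi(y)\,dy .
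\end{equation}

We bound $I$ from below in two ways. Comparing norms of polynomials on fixed intervals gives
\begin{equation}\label{I1}
I\ge C^{-K}\varpi(L)L\|P\|\ge L^{1-\gamma/4}\|P\| .
\end{equation}
For the second bound, consider the complement of $[a^2,L^2/4]$ in the Riemann sphere. Its Green function with pole at infinity equals $\log\frac{L+2a}{L-2a}$ at $0$. Its harmonic measure at $0$, written in the variable $y=\sqrt t$, has density
\[
\omega(y)=\frac{2a}{\pi y\sqrt{(y^2-a^2)(1-4y^2/L^2)}},\qquad a<y<L/2 .
\]
The function $\log|P(t/L^2)|$ minus $K$ times the Green function is subharmonic in this domain. Combining this with Jensen's inequality,
\[
\log P(0)\le\frac{CKa}L+\int\omega(y)\log P(y^2/L^2)\,dy\le\frac{CKa}L+\log\frac Ia+\int\omega\log\frac{a\omega}\varpi .
\]
The last integral is at most $C$. Indeed, $\int\omega\sqrt{a\omega}\le C$ and $\int\omega\log(1+y^2/a^2)\le C$, and $a\le M$. Next, $K\le\log C_L+2\Lambda$, so $CKa/L\le p/2$ for large $C_L$. As $e^p\le ek'/k$, we get
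\begin{equation}\label{I2}
I\ge c\,ae^{-p/2}P(0)\ge c\,C_akP(0).
\end{equation}
For large $C_a$, inequalities \eqref{quad}--\eqref{I2} show that on $\Omega$ the points $y_i^2/L^2$ that lie in $[0,1]$ satisfy \eqref{christoffel}. Let $n_1$ be their number. Taking $P=1$ in \eqref{quad} gives $n_1\ge c(L\wedge M)\ge j$. Also $n_1\le2L\im s(\ii L)\le CL$.

\medskip\noindent\textbf{Step 3: the priors.} Multiply $A_1$ on both sides by independent Haar matrices, and let $\pi_0$ be its law. The law of $X$ is then invariant under rotations on both sides, so its singular vectors are Haar and independent of its singular values.

On $\Omega$, define $X'$ by replacing the $n_1$ smallest singular values of $X$ by those that Lemma \ref{design} provides. The choice can be made measurably. Off $\Omega$, put $X'=0$. Then $\rank(X')\le r$. Let $\pi_1$ be the law of $X'$. With a large constant $C_\tau$, take
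\[
\sigma_1^2=\tau=\frac{C_\tau L^2}{M(L\wedge M)},\qquad\sigma_0^2=1+\tau .
\]
Then $\sigma_0^2/\sigma_1^2-1=1/\tau\asymp\Xi\wedge\Xi^2\asymp\psi$. The two laws of $Y$ are those of $X+\sqrt\tau\,G'$ and $X'+\sqrt\tau\,G'$.

Condition on the singular values of $X$, assumed to lie in $\Omega$, and on the singular vectors of the $m-n_1$ largest ones. In adapted bases, the two observations have the same law outside one block of size $n_1\times(n_1+j)$, and this block is independent of the rest. It is distributed as
\[
Z=O_1D_sO_2^T+\sqrt\tau\,G,\qquad s=0,1,
\]
with $O_1,O_2$ Haar, $\|D_s\|_\infty\le L/\sqrt M$, and $\tr(D_0D_0^T)^l=\tr(D_1D_1^T)^l$ for $l\le K$.

Put $n=2n_1+j$ and $O=\operatorname{diag}(O_1,O_2)$. Let $B_s$ and $S$ be the dilations of $\sqrt MD_s/L$ and $Z/(3\sqrt{\tau n})$. Under both hypotheses, $\|S\|_\infty\le1$ with probability at least $0.99$. Up to a factor that is the same for $s=0$ and $s=1$, the density of $Z$ is
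\[
\E_O\exp\big(tn\tr(OB_sO^TS)\big),\qquad t=\frac{3L}{2\sqrt{\tau Mn}}\le\frac C{\sqrt{C_\tau}} .
\]
By Lemma \ref{sph} with $J=K$, the log-likelihood ratio on $\{\|S\|_\infty\le1\}$ is at most $2n^2(Ct)^{K+1}$ in modulus. Since $n\le CL$ and $K\asymp\log L$, this is below $0.005$ when $C_\tau$ is a large enough constant. By $(\ast)$ the conditional laws are within $0.02$ in total variation. The unconditional laws are therefore within $0.03$.

It remains to prove the last assertion of the theorem. If $\Xi$ exceeds a large enough constant, then $k'<c_*M$ by \eqref{elem}, and $L\le M/100$. Thus $A_1=0$ and $\tau=C_\tau C_L/\Xi\le1$. On $\Omega$ we have $\|X'\|_2^2=\|G\|_2^2$, which exceeds $mM/2$ with probability at least $0.99$. \qed

\end{document}
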